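\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{nota*}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hdag}{{}^{\dag}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Res}{\mathrm{Res}}
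\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^{\dag}}

\begin{document}
\title{A short proof of the overholonomicity of overconvergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caro and Tsuzuki that overconvergent
$F$-isocrystals on smooth varieties are overholonomic. Semistable reduction and
descent are used as before. The comparison of logarithmic and rigid cohomology,
and the d\'evissage built on it, are replaced by a Koszul complex and by one
explicit formula, which comes from Vandermonde's identity.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$
whose residue field $k$ is perfect, and let $K=\V[1/p]$. An isocrystal
overconvergent along a divisor $T$ gives a coherent module over Berthelot's ring
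$\D^\dag(\hdag T)_\Q$ of differential operators with overconvergent poles
\cite{Be96}. It is much harder to know whether this module is coherent over the
ring $\D^\dag_\Q$ of operators without poles. Overholonomicity, introduced by Caro
\cite{Ca09a}, asks for this coherence to hold after any sequence of smooth inverse
images, localizations and duals. Caro and Tsuzuki \cite{CT} proved that
overconvergent $F$-isocrystals on smooth varieties are overholonomic. Their theorem
supplied the stability under tensor products that was missing from the theory of
$p$-adic coefficients. The unit-root case was known before \cite{Ca09a}, as was
holonomicity on curves \cite{Ca06b,NT}.

The proof in \cite{CT} has three parts. The first reduces the problem to convergent
log-isocrystals, by Kedlaya's semistable reduction theorem \cite{Ke11} and descent.
The second compares a log-isocrystal $\E$ with the associated overconvergent
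isocrystal $\E(\hdag Z)$. It starts from a comparison of relative logarithmic and
rigid cohomology, which rests on fibration theorems and on a version in families of
Christol's transfer theorem. That comparison is carried over to $\D^\dag$-modules
through cohomological operations on formal log-schemes, finite \'etale maps to
affine spaces and a d\'evissage. The third part is an induction using duality and
de Jong's theorem. The second part fills most of \cite{CT}. The later work that we
know of either relies on it, as \cite{Ca18} does, or adapts it, as Liu's recent
extension to Laurent series fields does \cite{Liu}.

We replace the second part by a direct computation. Suppose that $Z$ is given by one
coordinate $t$, and let $e$ be a section of a log-isocrystal whose exponents are
neither Liouville numbers nor nonnegative integers. Vandermonde's identity yields a
formula
\[
c_n\,t^{-n}e=\sum_{j=0}^n\frac{\partial^j}{j!}
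\Bigl(t^{j-n}R_{n,j}(t\partial)\,e\Bigr),
\]
in which the terms in parentheses have no pole, the $R_{n,j}$ are polynomials of
degree $O(n)$ mapping $\Z_p$ to $\Z_p$, and $|c_n|^{-1}$ grows subexponentially.
For a convergent connection, the norms of the operators $R_{n,j}(t\partial)$ also
grow subexponentially. So the formula can be summed over $n$, and overconvergent
poles are produced by operators of $\D^\dag_\Q$. No differential equation has to be
solved. With several variables one applies the formula to each of them in turn.

The paper has two chapters. In the first, we deduce from this formula that a
logarithmic Spencer complex is a finite projective resolution of $\E(\hdag Z)$ over
$\D^\dag_\Q$ (Theorem \ref{comparison}). Unlike \cite[2.2.9]{CT}, this needs no
hypothesis on the differences of the exponents. We also read off from the Spencer
complex its dual and the effect of shifting the exponents. In the second chapter,
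these three facts give the overholonomicity of log-isocrystals (Theorem
\ref{logovhol}), and then that of overconvergent $F$-isocrystals in the full
generality of \cite{CT} (Theorems \ref{main1} and \ref{main2}). We use no result of
\cite{CT}. Like that paper, we take for granted the theorems of Kedlaya and de Jong
and the general formalism of arithmetic $\D$-modules; what we need is stated in
Section \ref{recall}.

Several ideas come from earlier work. The reduction in Section \ref{Fiso} and the
use of duality and alterations in the proof of \ref{logovhol} are those of Caro and
Tsuzuki. Logarithmic Spencer complexes and their duality are classical in
characteristic zero \cite{EV,CN}, and Caro studied their arithmetic version
\cite{Ca09c}. Berthelot obtained explicit $\D^\dag_\Q$-presentations of the constant
and Kummer isocrystals \cite{Be90}. Kedlaya \cite[3.6]{Ke07} and Shiho \cite{Sh} use
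integer-valued polynomials in $t\partial$ to construct horizontal sections. The
argument closest to ours is that of Bitoun and Bode \cite{BB}, who compare two
completions of a meromorphic connection on a rigid space. They iterate the
functional equation of a $b$-function, which gives a bound exponential in $n$. That
suffices for their ring of operators, but not for $\D^\dag_\Q$. The new point here
is the subexponential bound of Proposition \ref{estimate}.

\begin{nota*}
Formal schemes are smooth over $\V$, and their special fibres are denoted by the
corresponding roman letters. Frobenius structures are relative to a fixed lifting to
$\V$ of a power of the Frobenius of $k$. We write $\N=\{0,1,2,\dots\}$ and
$\partial^{[j]}=\partial^j/j!$, and $\DD$ is the $\D^\dag_\Q$-linear dual. A sequence
of real numbers $\gamma_n\geq0$ is \emph{subexponential} if $\gamma_n\eta^n\to0$ for
all $0<\eta<1$. This property is preserved by products and by passing to
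$\max_{l\leq hn}\gamma_l$ for a fixed $h$. An element $\alpha\in\Z_p$ is
\emph{non-Liouville} if the sequences $|\alpha-n|^{-1}$ and $|\alpha+n|^{-1}$, with
any undefined term omitted, are subexponential. Numbers in references to \cite{CT}
are those of the arXiv version of March 2008.
\end{nota*}

\section{A comparison theorem between Spencer complexes and overconvergent
isocrystals}

\subsection{Statement of the comparison theorem}

\begin{empt}[Charts]\label{charts}
A \emph{chart} is an affine formal scheme $\X$ with \'etale coordinates
$t_1,\dots,t_d$ and an integer $0\leq s\leq d$. We put $t=t_1\cdots t_s$,
$Z=V(t)\subset X$, $\Y=\X\setminus Z$ and $B=\Gamma(\X,\OO_{\X,\Q})$. We also put
$\delta_i=\theta_i=t_i\partial_i$ for $i\leq s$, and $\delta_i=\partial_i$ for $i>s$.
An affine open subset of a chart is a chart. A smooth $k$-variety with a strict
normal crossing divisor is locally the pair $(X,Z)$ of a chart.

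Let $D=\bigoplus_{\underline l}B\,\underline\partial^{\underline l}$ be the ring of
differential operators of finite order. Put
$D_m=\Gamma(\X,\widehat\D^{(m)}_{\X,\Q})$ and
$D^\dag=\Gamma(\X,\D^\dag_{\X,\Q})=\varinjlim D_m$. By \cite[\S\S2--3]{Be96}, $D_m$
is a noetherian Banach algebra, it is flat over $D$, and $D$ is dense in it. Its
finitely generated modules are Banach spaces for the quotient norm. The operator
$\lfloor j/p^m\rfloor!\,\partial_i^{[j]}$ lies in its unit ball, so
\begin{equation}\label{level}
\|\partial_i^{[j]}\|_{D_m}\leq|p|^{-j/p^m}.
\end{equation}
\end{empt}

\begin{empt}[Log-modules]\label{logmod}
A \emph{log-module} on a chart is a finitely generated projective $B$-module $M$ with
commuting $K$-linear actions of $\delta_1,\dots,\delta_d$ that satisfy the Leibniz
rule. Then $M[1/t]$ is a $D$-module. For $i\leq s$, the \emph{residue} $\Res_i$ is
the $B$-linear endomorphism of $M/t_iM$ induced by $\theta_i$. We say that $M$
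\emph{has exponents in} a subset $\Sigma\subset\Z_p$ if all its residues are killed
by a polynomial $b(x)=\prod_{\nu=1}^h(x-\alpha_\nu)$ with $h\geq1$ and
$\alpha_\nu\in\Sigma$.

We norm $M$ by writing it as a direct summand of a finite free $B$-module with its
$p$-adic norm. Since $t$ is not a zero divisor on $X$, \emph{multiplication by $t_i$
and restriction to $\Y$ are isometries}. We call $M$ \emph{convergent} if its
restriction to $\Y$ is a convergent isocrystal. By the usual criterion
\cite[Ch.~4]{LS}, which the Leibniz rule allows us to test on generators, this means
that $\|\underline\partial^{[\underline l]}e\|\,\eta^{|\underline l|}\to0$ on $\Y$
for all $e\in M$ and $0<\eta<1$. As
$t_i^l\partial_i^{[l]}=\binom{\theta_i}{l}$, it is equivalent to ask that
\begin{equation}\label{conv}
\Bigl\|\binom{\theta_1}{l_1}\cdots\binom{\theta_s}{l_s}
\partial_{s+1}^{[l_{s+1}]}\cdots\partial_d^{[l_d]}e\Bigr\|\,
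\eta^{|\underline l|}\longrightarrow0
\qquad(e\in M,\ 0<\eta<1).
\end{equation}

Let $M$ be convergent. For $q\geq1$, let
$M_q=M\langle y\rangle/(t^qy-p)$ be the Banach space of sections of $M$ on the
affinoid $|t|^q\geq|p|$. On this affinoid $|t_i|^{-1}\leq|p|^{-1/q}$ for $i\leq s$,
so \eqref{conv} implies that the connection is overconvergent along $Z$. By
\cite[4.4]{Be96}, the sheaf
\[
M(\hdag Z):=\OO_\X(\hdag Z)_\Q\otimes_BM,
\qquad\text{with}\quad\Gamma(\X,M(\hdag Z))=\varinjlim M_q,
\]
is then a coherent $\D^\dag_\X(\hdag Z)_\Q$-module. For each $m$, the action of
$D_m$ comes from continuous actions on $M_q$ for arbitrarily large $q$.
\end{empt}

\begin{empt}[Spencer complexes]
Let $R$ be $D$, $D^\dag$ or the sheaf $\D^\dag_{\X,\Q}$, and let $M$ be a log-module.
The formulas
\[
\varphi_i(P\otimes e)=P\delta_i\otimes e-P\otimes\delta_ie\qquad(1\leq i\leq d)
\]
define commuting endomorphisms of the left $R$-module $R\otimes_BM$. Let $S_R(M)$ be
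their Koszul complex, placed in degrees $-d,\dots,0$. We define $S_R(M[1/t])$ in the
same way. For $R=\D^\dag_{\X,\Q}$ we write simply $S(M)$. Its terms are direct
summands of finite free modules, so
$S(M)\in D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_{\X,\Q})$.
\end{empt}

\begin{theo}\label{comparison}
Let $M$ be a convergent log-module with exponents in the set of non-Liouville
elements of $\Z_p\setminus\N$. Then $P\otimes e\mapsto Pe$ defines a
quasi-isomorphism
\[
\rho\colon S(M)\longrightarrow M(\hdag Z).
\]
In particular, $M(\hdag Z)$ is coherent over $\D^\dag_{\X,\Q}$.
\end{theo}

\begin{rema}
In the notation of \cite{CT}, $S(M)$ is $u_+(tM)$; see the proof of \ref{uplus}.
Thus \ref{comparison} is the local form of \cite[2.2.9]{CT}, without the assumption
that the differences of the exponents are non-Liouville.
\end{rema}

\subsection{Formal properties of Spencer complexes}

In this section $M$ is a log-module, not necessarily convergent. We pass between
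left and right modules with the basis $dt_1\wedge\dots\wedge dt_d$ of $\omega_\X$,
that is, with the anti-automorphism $P\mapsto P^*$ of $R$ which fixes functions and
sends $\partial_i$ to $-\partial_i$.

\begin{lemm}\label{residue}
Let $i\leq s$. Let $\iota\colon\ZZ_i\hookrightarrow\X$ be the closed formal
subscheme $t_i=0$, regarded as a chart with the remaining coordinates, and let
$\overline M=M/t_iM$, a log-module on $\ZZ_i$.
\begin{enumerate}
\item If $\Res_i$ is invertible, then $S_R(M)\to S_R(t_i^{-1}M)$ is a
quasi-isomorphism.
\item The cone of $S(M)\to S(t_i^{-1}M)$ is quasi-isomorphic to the cone of an
endomorphism of $\iota_+S(\overline M)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Right multiplication by $t_i$ is injective on $R$, and $M$ is projective. So
$R\otimes_BM\to R\otimes_Bt_i^{-1}M$ is injective, and
$P\otimes t_i^{-1}e\mapsto P\otimes e$ identifies its cokernel with
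$(R/Rt_i)\otimes_B\overline M$. From $\theta_i=\partial_it_i-1$ and
$\theta_it_i^{-1}=t_i^{-1}(\theta_i-1)$ we get
\[
\varphi_i(P\otimes t_i^{-1}e)=P\partial_i\otimes e-P\otimes t_i^{-1}\theta_ie .
\]
Hence $\varphi_i$ acts on the cokernel by $-1\otimes\Res_i$. The quotient complex
$S_R(t_i^{-1}M)/S_R(M)$ is therefore the cone of $-1\otimes\Res_i$ acting on the
Koszul complex $C$ of the $\varphi_j$, $j\neq i$, on
$(R/Rt_i)\otimes_B\overline M$. This proves (1). For $R=\D^\dag_{\X,\Q}$, the
quotient $R/Rt_i$ is the transfer bimodule $\D^\dag_{\X\leftarrow\ZZ_i,\Q}$, on which
functions and the $\partial_j$, $j\neq i$, act by right multiplication. So
$C=\iota_+S(\overline M)$, which proves (2).
\end{proof}

\begin{lemm}\label{dual}
Let $M^\vee=\mathrm{Hom}_B(M,B)$ be the dual log-module. Then
$\DD\,S(M)\cong S(t^{-1}M^\vee)$.
\end{lemm}

\begin{proof}
The pairing $\langle P\otimes e,Q\otimes\lambda\rangle=P\,\lambda(e)\,Q^*$ identifies
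$R\otimes_BM^\vee$ with the $R$-linear dual of $R\otimes_BM$, viewed as a left
module. We have $\delta_i+\delta_i^*=-\varepsilon_i$, where $\varepsilon_i=1$ for
$i\leq s$ and $\varepsilon_i=0$ otherwise. The Leibniz rule then gives
\[
\langle\varphi_iv,w\rangle+\langle v,\varphi_iw\rangle
=-\varepsilon_i\langle v,w\rangle .
\]
So the transpose of $\varphi_i$ is $-(\varphi_i+\varepsilon_i)$. Under
$\lambda\mapsto t^{-1}\lambda$, the operator $\varphi_i+\varepsilon_i$ becomes the
operator $\varphi_i$ of $t^{-1}M^\vee$. Finally, the dual of a Koszul complex,
shifted by $d$, is the Koszul complex of the transposed operators.
\end{proof}

\begin{lemm}\label{algebraic}
If $M$ has exponents in $\Z_p\setminus\N$, then $S_D(M)$ is a resolution of the
$D$-module $N=M[1/t]$.
\end{lemm}

\begin{proof}
Let $b$ be as in \ref{logmod}, and let $n_1,\dots,n_s\in\N$. The $i$th residue of
$t_1^{-n_1}\cdots t_s^{-n_s}M$ is killed by $b(x+n_i)$, so it is invertible because
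$b(n_i)\neq0$. By \ref{residue}(1) and passage to the limit, $S_D(M)\to S_D(N)$ is a
quasi-isomorphism.

On $D\otimes_BN$, put $\psi_i(P\otimes e)=P\partial_i\otimes e-P\otimes\partial_ie$.
Let $\tau_i$ be $1\otimes t_i$ for $i\leq s$, and the identity for $i>s$. Then
$\varphi_i=\psi_i\tau_i$, and $\tau_i$ is a bijection commuting with the $\psi_j$ for
$j\neq i$. Applying $\prod_{i\in I}\tau_i$ to the summand indexed by
$I\subset\{1,\dots,d\}$ thus identifies $S_D(N)$ with the Koszul complex of the
$\psi_i$. The latter resolves $N$: for the filtration by order, its graded complex
is the Koszul complex of $\xi_1,\dots,\xi_d$ on $N[\xi_1,\dots,\xi_d]$.
\end{proof}

\subsection{Proof of the comparison theorem}

Let $M$ be as in \ref{comparison}. Fix a polynomial
$b(x)=\prod_{\nu=1}^h(x-\alpha_\nu)$ that kills its residues, with
$\alpha_\nu\in\Z_p\setminus\N$ non-Liouville. For $n\in\N$, put
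\[
b_n(x)=b(x)\,b(x-1)\cdots b(x-n+1),\qquad
c_n=\prod_{\nu=1}^h\binom{n-1-\alpha_\nu}{n}
=\pm\prod_{\nu=1}^h\binom{\alpha_\nu}{n}\neq0 .
\]

\begin{lemm}\label{vandermonde}
\begin{enumerate}
\item The sequence $|c_n|^{-1}$ is subexponential.
\item There are polynomials $R_{n,j}\in\Q_p[x]$, for $0\leq j\leq n$, of degree at
most $hn$, such that $R_{n,j}(\Z_p)\subset\Z_p$, $b_{n-j}$ divides $R_{n,j}$ in
$\Q_p[x]$, and
\begin{equation}\label{bezout}
c_n=\sum_{j=0}^n\binom{x-n+j}{j}R_{n,j}(x).
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
(1) For $n\geq1$ we have the partial fraction expansion
\[
\binom{\alpha}{n}^{-1}
=\sum_{l=0}^{n-1}(-1)^{n-1-l}\,n\binom{n-1}{l}\frac1{\alpha-l}.
\]
Its coefficients are integers, so
$\bigl|\binom{\alpha_\nu}{n}\bigr|^{-1}\leq\max_{l<n}|\alpha_\nu-l|^{-1}$.

(2) Since $\binom{n-1-x}{j}=(-1)^j\binom{x-n+j}{j}$, Vandermonde's identity gives
\[
\binom{n-1-\alpha_\nu}{n}
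=\sum_{j_\nu=0}^n(-1)^{j_\nu}\binom{x-n+j_\nu}{j_\nu}\binom{x-\alpha_\nu}{n-j_\nu}.
\]
Multiply these $h$ identities and expand. Consider the term indexed by
$(j_1,\dots,j_h)$, and let $j=\max_\nu j_\nu$. One of its factors is
$\binom{x-n+j}{j}$. The product of the other factors has degree at most $hn$ and maps
$\Z_p$ to $\Z_p$. It is divisible by $\prod_\nu\binom{x-\alpha_\nu}{n-j_\nu}$, hence
by $b_{n-j}$, because $n-j_\nu\geq n-j$ for all $\nu$. Let $R_{n,j}$ be the sum of
these products over all indices with maximum $j$.
\end{proof}

\begin{prop}\label{estimate}
There is a subexponential sequence $(\gamma_n)$ such that, for all $e\in M$ and
$n\in\N$, one can write in $M[1/t]$
\[
t^{-n}e=\sum_{\underline j\in\{0,\dots,n\}^s}
\partial_1^{[j_1]}\cdots\partial_s^{[j_s]}\,e_{\underline j},
\qquad\text{with }e_{\underline j}\in M\text{ and }
\|e_{\underline j}\|\leq\gamma_n\|e\| .
\]
\end{prop}

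\begin{proof}
Fix $n$. For $i\leq s$ and $j\leq n$, consider the operator
$U_{i,j}=t_i^{j-n}R_{n,j}(\theta_i)$ on $M[1/t]$. In $\Q[t_i^{\pm1}][\partial_i]$ we
have $\partial_i^{[j]}t_i^{j-n}=t_i^{-n}\binom{\theta_i-n+j}{j}$, as one checks on
the powers of $t_i$. Substituting $\theta_i$ for $x$ in \eqref{bezout} therefore
gives
\begin{equation}\label{key}
c_n\,t_i^{-n}=\sum_{j=0}^n\partial_i^{[j]}\,U_{i,j}.
\end{equation}

We have $b(\theta_i-l)\,t_i^lM=t_i^l\,b(\theta_i)M\subset t_i^{l+1}M$, so
$b_l(\theta_i)M\subset t_i^lM$ for all $l\in\N$. Since $b_{n-j}$ divides $R_{n,j}$,
the operator $U_{i,j}$ preserves $M$. Since $t_i$ is an isometry, its norm on $M$ is
that of $R_{n,j}(\theta_i)$. By Newton's interpolation formula, $R_{n,j}$ is a
$\Z_p$-linear combination of the $\binom xl$ with $l\leq hn$. Hence
\[
\|U_{i,j}\|\leq\beta_{i,n}:=\max_{l\leq hn}\Bigl\|\binom{\theta_i}{l}\Bigr\|,
\]
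where the norms are operator norms on $M$. By \eqref{conv} and the
Banach--Steinhaus theorem, $(\beta_{i,n})_n$ is subexponential.

Operators attached to different indices $i$ commute. Multiplying the identities
\eqref{key} for $i=1,\dots,s$, we obtain the proposition with
$e_{\underline j}=c_n^{-s}\,U_{1,j_1}\cdots U_{s,j_s}e$ and
$\gamma_n=|c_n|^{-s}\beta_{1,n}\cdots\beta_{s,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
There are three steps.

\medskip\noindent
$1^\circ$ \emph{Reduction to a comparison of two completions of $N=M[1/t]$.}

The hypotheses pass to the affine open subsets of $\X$, so it is enough to treat
global sections. By \ref{algebraic} and flatness,
$S_{D^\dag}(M)=D^\dag\otimes_DS_D(M)$ is a resolution of
\[
D^\dag\otimes_DN=\varinjlim N_m,\qquad N_m:=D_m\otimes_DN .
\]
We must show that $\rho\colon\varinjlim N_m\to\varinjlim M_q$ is bijective. By
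\ref{algebraic} again, $N$ is finitely generated over $D$. So $N_m$ is a Banach space
in which $N$ has dense image. The same is true of $M_q$, because $N=M[y]/(t^qy-p)$.
For each $m$, the map $\rho$ is induced by a continuous map $N_m\to M_q$, where $q$
is chosen so that $D_m$ acts continuously on $M_q$.

\medskip\noindent
$2^\circ$ \emph{If $p^m>sq$, then $N\to N_m$ extends to a continuous map
$M_q\to N_m$.}

The map $M\to N_m$ is $B$-linear, hence of norm at most some constant $C$. By
\ref{estimate} and \eqref{level},
\[
\|1\otimes p^lt^{-ql}e\|_{N_m}\leq C\,\gamma_{ql}\,|p|^{\,l(1-sq/p^m)}\,\|e\|
\qquad(e\in M,\ l\in\N).
\]
The coefficient of $\|e\|$ is bounded in $l$, since $(\gamma_n)$ is subexponential.
Thus $\sum e_ly^l\mapsto\sum1\otimes p^lt^{-ql}e_l$ is a continuous map
$M\langle y\rangle\to N_m$. It kills $(t^qy-p)M[y]$, and so, by continuity, it
factors through $M_q$.

\medskip\noindent
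$3^\circ$ \emph{Conclusion.}

The maps of $1^\circ$ and $2^\circ$, and the transition maps of both systems, are
continuous and compatible with the maps from $N$. By density, two composites of such
maps with the same source and target are equal. Hence the maps of $2^\circ$ define a
map $\varinjlim M_q\to\varinjlim N_m$, and it is inverse to $\rho$.
\end{proof}

\section{Application to overholonomicity}

\subsection{Overholonomicity, semistable reduction and descent}\label{recall}

We state here the known results that we use. None of them depends on \cite{CT}.

\begin{empt}[Overholonomicity]\label{ovhol}
A complex $\FF$ on a formal scheme $\PP$ is \emph{$(-1)$-overholonomic} if it belongs
to $D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_{\PP,\Q})$. For $r\geq0$, it is
\emph{$r$-overholonomic} if it is $(r-1)$-overholonomic and if, for every smooth
morphism $g\colon\PP'\to\PP$ and every divisor $T$ of $P'$, the complex
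$(\hdag T)g^!\FF$ (when $r=0$), or its dual (when $r\geq1$), is
$(r-1)$-overholonomic. It is \emph{overholonomic} if this holds for all $r$
\cite[3.1]{Ca09a}.

For each $r$, this property is local on $\PP$, and it is preserved by shifts, cones,
direct summands and proper direct images \cite[\S3]{Ca09a}. We call $\FF$
\emph{$r$-good} if both $\FF$ and $\DD\FF$ are $r$-overholonomic. Since proper direct
images commute with $\DD$ \cite{Vi}, being $r$-good has the same permanence
properties.
\end{empt}

\begin{empt}[Forgetting a divisor]\label{forget}
On Berthelot's quasi-coherent complexes \cite[4.2]{Be02}, direct images,
extraordinary inverse images and localizations commute with forgetting an
overconvergence divisor \cite[1.1.8--10]{Ca06b}. If a complex is coherent over both
$\D^\dag_\PP(\hdag T)_\Q$ and $\D^\dag_{\PP,\Q}$, the two quasi-coherent complexes
attached to it agree \cite[3.5]{Ca16}. For such a complex, these operations may
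therefore be computed over either ring.
\end{empt}

\begin{empt}[The functor $\spe_+$]\label{spplus}
Let $\PP$ be a separated formal scheme and $T$ a divisor of $P$. Let $X\subset P$ be
a smooth closed subscheme on which $T$ cuts out a divisor $Z$. Caro \cite{Ca09b}
attaches to an isocrystal $E$ on $X\setminus Z$, overconvergent along $Z$, a coherent
$\D^\dag_\PP(\hdag T)_\Q$-module
$\spe_+(E)=\spe_{X\hookrightarrow\PP,T,+}(E)$ supported on $X$. The construction is
local on $\PP$. If $X\hookrightarrow P$ lifts to $\iota\colon\X\hookrightarrow\PP$,
then $\spe_+(E)\cong\iota_+\spe_*(E)$, where $E$ is realized on $\X_K$. The functor
$\spe_+$ commutes with inverse images and with enlarging $T$.
\end{empt}

\begin{empt}[Alterations]\label{alteration}
Let $\PP$ be separated and quasi-compact, $T$ a divisor of $P$, and $X\subset P$ an
integral closed subscheme not contained in $T$. By an \emph{alteration} of $(X,T)$ we
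mean a proper, surjective, generically \'etale morphism $a\colon X'\to X$, where $X'$
is smooth, integral and quasi-projective, and $Z'=a^{-1}(T)_{\mathrm{red}}$ is a
strict normal crossing divisor. Alterations exist by de Jong's theorem
\cite[4.1]{dJ}. We embed $X'$ as a closed subscheme of a formal projective space
$f\colon\PP'\to\PP$, and use the divisor $f^{-1}(T)$ on $\PP'$. When $X$ is smooth,
the compatibility of $\spe_+$ with inverse images reads
\begin{equation}\label{pull}
\RG_{X'}f^!\,\spe_+(E)\cong\spe_+(a^*E).
\end{equation}
\end{empt}

In the next two theorems we keep this notation and suppose that $Y=X\setminus T$ is
smooth.

\begin{theo}[Kedlaya {\cite[2.4.4]{Ke11}}]\label{kedlaya}
Let $E$ be an $F$-isocrystal on $Y$ overconvergent along $X\setminus Y$. There is an
alteration $a$ of $(X,T)$ such that $a^*E$ is the overconvergent isocrystal
associated with a locally free convergent log-isocrystal on $(X',Z')$ with nilpotent
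residues.
\end{theo}

\begin{theo}[Caro {\cite[6.1.4, 6.3.1 and its proof]{Ca06a}}]\label{descent}
Let $E$ be an $F$-isocrystal on $Y$ overconvergent along $X\setminus Y$.
\begin{enumerate}
\item If $X$ is smooth and $a$ is an alteration of $(X,T)$, then $\spe_+(E)$ is a
direct summand of $f_+\spe_+(a^*E)$.
\item Suppose that $\PP$ is proper, and let $\spe_{Y,+}(E)$ be the
$\D^\dag_\PP(\hdag T)_\Q$-module attached to $E$ in \cite[2.3.1]{Ca07}. Then
$\spe_{Y,+}(E)$ is a direct summand of $f_+\spe_+(E')$, for some alteration and some
$F$-isocrystal $E'$ on $X'\setminus Z'$ overconvergent along $Z'$.
\end{enumerate}
\end{theo}

\begin{rema}\label{nofrob}
When $X=P$, assertion (1) holds without a Frobenius structure on $E$. Indeed, applied
to the constant $F$-isocrystal, it shows that $\mathcal A=\OO_\PP(\hdag T)_\Q$ is a
direct summand of $f_+\RG_{X'}f^!\mathcal A$. Tensor with $\E=\spe_+(E)$. The
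projection formula and the compatibility of $\RG_{X'}$ with tensor products
\cite[2.1.4, 2.2.6]{Ca04} give
\[
\E\overset{\mathbb L}{\otimes}{}^\dag_{\mathcal A}\,f_+\RG_{X'}f^!\mathcal A
\cong f_+\RG_{X'}f^!\E ,
\]
and the right-hand side is $f_+\spe_+(a^*E)$ by \eqref{pull}.
\end{rema}

\subsection{Overholonomicity of log-isocrystals}

Fix a subgroup $\Sigma\subset\Z_p$ that contains $\Z$ and consists of non-Liouville
numbers. For $F$-isocrystals, only $\Sigma=\Z$ will be needed.

\begin{defi}
A \emph{$\Sigma$-module} is a convergent log-module on a chart with exponents in
$\Sigma$. Let $X$ be a smooth variety and $Z$ a strict normal crossing divisor. An
isocrystal $E$ on $X\setminus Z$, overconvergent along $Z$, is
\emph{$\Sigma$-extendable} if $(X,Z)$ is covered by special fibres of charts on each
of which $\spe_*(E)\cong M(\hdag Z)$ for some $\Sigma$-module $M$.
\end{defi}

\begin{lemm}\label{stable}
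\begin{enumerate}
\item If $M$ is a $\Sigma$-module, so are $M^\vee$ and, for $i\leq s$, the
log-modules $t_i^{\pm1}M$ on $\X$ and $M/t_iM$ on $\ZZ_i$.
\item Let $(X,Z)$ and $(X',Z')$ be smooth varieties with strict normal crossing
divisors, and let $a\colon X'\to X$ satisfy $a^{-1}(Z)\subset Z'$ as sets. If $E$ is
$\Sigma$-extendable, so is its inverse image on $X'\setminus Z'$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The exponents are changed at most by a sign or by an integer. Convergence is
checked on $\Y$ for $M^\vee$ and $t_i^{\pm1}M$, and with \eqref{conv} for $M/t_iM$.

(2) We may work on charts $\X$ and $\X'$, with $E$ given by a $\Sigma$-module $M$.
After shrinking $\X'$, each $a^*t_i$ with $i\leq s$ is a unit times a monomial in
$t'_1,\dots,t'_{s'}$. Since $\X$ is \'etale over affine space, $a$ has a lifting
$\tilde a\colon\X'\to\X$ with
$\tilde a^*t_i=v_i\prod_j(t'_j)^{m_{ij}}$ for $i\leq s$, where the $v_i$ are units.
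Then $\tilde a^*M$ is a log-module which gives the inverse image of $E$. It is
convergent because its restriction to $\Y'$ is. By the chain rule, its residue along
$t'_j=0$ is $\sum_im_{ij}\,\tilde a^*\Res_i$, the sum being over the $i$ with
$m_{ij}>0$. The operators $\tilde a^*\Res_i$ in this sum commute and are killed by a
polynomial with roots in $\Sigma$. As $\Sigma$ is a group, the sum is also killed by
such a polynomial.
\end{proof}

\begin{lemm}\label{push}
Let $r\geq-1$. Suppose that $M(\hdag Z)$ is $r$-good for every $\Sigma$-module $M$ on
every chart. In the situation of \ref{alteration}, let $E'$ be a $\Sigma$-extendable
isocrystal on $X'\setminus Z'$. Then every direct summand of $f_+\spe_+(E')$ is
$r$-good.
\end{lemm}

\begin{proof}
Locally on $\PP'$, the variety $X'$ is the special fibre of a chart $\X'$ on which
$E'$ is given by a $\Sigma$-module $M$. As $\X'$ is affine and $\PP'$ is smooth, the
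embedding lifts to a closed immersion $\iota$, and
$\spe_+(E')\cong\iota_+M(\hdag Z')$ by \ref{spplus}. Since $\iota$ and $f$ are
proper, the lemma follows from \ref{ovhol} and \ref{forget}.
\end{proof}

\begin{theo}\label{logovhol}
For every $\Sigma$-module $M$, both $S(M)$ and $M(\hdag Z)$ are $r$-good for all $r$.
In particular they are overholonomic.
\end{theo}

\begin{proof}
For $r\geq-1$, consider the assertion
\begin{center}
$(H_r)$\quad $S(M)$ is $r$-overholonomic for every $\Sigma$-module $M$ on every chart.
\end{center}
The assertion $(H_{-1})$ holds by construction. We assume $(H_r)$ and prove
$(H_{r+1})$ in three steps. The theorem then follows from the first of them.

\medskip\noindent
$1^\circ$ \emph{$S(M)$ and $M(\hdag Z)$ are $r$-good.}

For $S(M)$ this follows from \ref{dual} and \ref{stable}(1). For $n$ large, the
$\Sigma$-module $t^{-n}M$ has exponents in $\Sigma\setminus\N$. Theorem
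\ref{comparison} then gives
\begin{equation}\label{twist}
S(t^{-n}M)\cong M(\hdag Z),
\end{equation}
so $M(\hdag Z)$ is $r$-good too.

\medskip\noindent
$2^\circ$ \emph{$M(\hdag Z)$ is $(r+1)$-overholonomic.}

Let $g\colon\PP\to\X$ be smooth and let $T$ be a divisor of $P$. It suffices to show
that $(\hdag T)g^!M(\hdag Z)$ is $r$-good, and we may take $\PP$ affine and
connected. Put $T_1=T\cup g^{-1}(Z)$. By \ref{forget} and \ref{spplus}, this complex
is a shift of $\spe_+(E)$, where $E$ is the isocrystal on $P\setminus T_1$,
overconvergent along $T_1$, obtained from $M$ by inverse image. Choose an alteration
$a\colon X'\to P$ of $(P,T_1)$. By \ref{stable}(2), applied to $X'\to P\to X$, the
isocrystal $a^*E$ is $\Sigma$-extendable. By \ref{nofrob}, $\spe_+(E)$ is a direct
summand of $f_+\spe_+(a^*E)$. It is therefore $r$-good by $1^\circ$ and \ref{push}.

\medskip\noindent
$3^\circ$ \emph{$S(M)$ is $(r+1)$-overholonomic.}

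We use induction on $s$. By $2^\circ$ and \eqref{twist}, $S(t^{-n}M)$ is
$(r+1)$-overholonomic for $n$ large, which settles the case $s=0$. In general, the
inclusion $M\subset t^{-n}M$ is a finite composite of inclusions
$M'\subset t_i^{-1}M'$ of $\Sigma$-modules. By \ref{residue}(2), the cone of
$S(M')\to S(t_i^{-1}M')$ is the cone of an endomorphism of $\iota_+S(M'/t_iM')$. The
chart $\ZZ_i$ has $s-1$ logarithmic coordinates and $\iota$ is proper, so this cone
is $(r+1)$-overholonomic. Hence so is $S(M)$.
\end{proof}

The following consequence is \cite[2.3.12]{CT}. It is not needed in the next section.

\begin{coro}\label{uplus}
Let $\ZZ$ be a relative strict normal crossing divisor on a formal scheme $\X$, and
let $u\colon\X^\#=(\X,\ZZ)\to\X$ be the canonical morphism. Let $\E$ be a coherent
$\D^\dag_{\X^\#,\Q}$-module, locally projective of finite type over $\OO_{\X,\Q}$.
If the eigenvalues of its residues generate a subgroup of $\Z_p$ consisting of
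non-Liouville numbers, then $u_+(\E)$ is overholonomic.
\end{coro}

\begin{proof}
Let $\Sigma$ be the sum of this subgroup and $\Z$. We may work on a chart. By the
Cayley--Hamilton theorem, $M=\Gamma(\X,\E)$ is a $\Sigma$-module. By
\cite[\S\S4--6]{Ca09c}, $\D^\dag_{\X^\#,\Q}$ is flat over $\D_{\X^\#,\Q}$, and
\[
u_+(\E)\cong\D^\dag_{\X,\Q}\otimes^{\mathbb L}_{\D^\dag_{\X^\#,\Q}}\E(\ZZ),
\qquad
\E(\ZZ)\cong\D^\dag_{\X^\#,\Q}\otimes_{\D_{\X^\#,\Q}}\E(\ZZ).
\]
The Koszul complex of the $\varphi_i$ on $\D_{\X^\#,\Q}\otimes_Bt^{-1}M$ is a locally
projective resolution of $\E(\ZZ)$, as one sees by filtering by order. So
$u_+(\E)\cong S(t^{-1}M)$, and \ref{logovhol} applies.
\end{proof}

\subsection{The case of overconvergent $F$-isocrystals}\label{Fiso}

We now obtain the main results of Caro and Tsuzuki \cite[2.3.14--16]{CT}.

\begin{theo}\label{main1}
Let $\PP$ be a smooth separated formal $\V$-scheme and $T$ a divisor of $P$. Let
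$X\subset P$ be a smooth closed subscheme on which $T$ cuts out a divisor $Z$. For
every $F$-isocrystal $E$ on $X\setminus Z$ overconvergent along $Z$, the module
$\spe_{X\hookrightarrow\PP,T,+}(E)$ is overholonomic.
\end{theo}

\begin{proof}
The statement is local, so we may take $\PP$ affine and $X$ integral. Let $a$ be an
alteration given by \ref{kedlaya}. Nilpotent residues are killed by a power of $x$,
so $a^*E$ is $\Z$-extendable. By \ref{descent}(1), $\spe_+(E)$ is a direct summand of
$f_+\spe_+(a^*E)$. By \ref{logovhol} and \ref{push}, it is $r$-good for every $r$.
\end{proof}

\begin{theo}\label{main2}
For every smooth separated $k$-scheme $Y$ of finite type and every overconvergent
$F$-isocrystal $E$ on $Y$, the arithmetic $\D_Y$-module $\spe_{Y,+}(E)$ is
overholonomic.
\end{theo}

\begin{proof}
Both $\spe_{Y,+}$ and overholonomicity on $Y$ are defined by gluing over open subsets
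of $Y$ \cite{Ca07,Ca09a}. We may thus suppose that $Y=X\setminus T$ as in
\ref{alteration}, with $\PP$ proper. By \ref{descent}(2), $\spe_{Y,+}(E)$ is a direct
summand of $f_+\spe_+(E')$. The module $\spe_+(E')$ is overholonomic by \ref{main1},
and $f$ is proper, so we conclude by \ref{ovhol}.
\end{proof}

\begin{coro}
Let $\PP$ be proper and $T$ a divisor of $P$. For an object of
$F\text{-}D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_\PP(\hdag T)_\Q)$, these four
properties are equivalent: overholonomicity, overcoherence over $\D^\dag_{\PP,\Q}$,
overcoherence over $\D^\dag_\PP(\hdag T)_\Q$, and the existence of a d\'evissage in
overconvergent $F$-isocrystals.
\end{coro}

\begin{proof}
The first property implies the second, and the second the third, by the definitions.
The third implies the fourth by \cite[3.1.2]{Ca07}. A complex with a d\'evissage is
built by shifts and cones from modules of the form $\spe_{Y,+}(E)$, so it is
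overholonomic by \ref{main2}.
\end{proof}

\end{document}
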